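# A short proof of the classification of spin structures on the noncommutative $n$-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Venselaar's classification of irreducible equivariant real spectral triples on the noncommutative $n$-torus. Connes' reconstruction theorem is replaced by one estimate on spectral projections of matrices. The published statement needs two corrections, concerning a sign in the real structure and the multiplicity of the spinors. We prove the corrected statement and show by examples that both corrections are necessary.

## 1. Introduction

Paschke and Sitarz [PS] classified the equivariant real spectral triples on the noncommutative $2$-torus. Venselaar [V, Theorems A and C] extended this to all $n$: the irreducible ones are isospectral deformations of the $2^n$ spin structures of a flat torus. His proof uses Connes' reconstruction theorem [C2], the Hochschild homology of noncommutative tori, Diophantine approximation, and the Adams–Lax–Phillips theorem. I know of no other proof for general $n$. Ćaćić's characterization of isospectral deformations [Ć] also rests on [C2].

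The proof given here uses none of these results. The new step is that boundedness of a third commutator with $|D|$, together with irreducibility, forces the Clifford relations.

### Hypotheses

Write $e(s)=\exp(2\pi i s)$, and let $\theta$ be any real antisymmetric $n\times n$ matrix. The algebra $\mathcal A$ consists of the rapidly decreasing series in unitaries $U_x$, $x\in\mathbb Z^n$, with
$$U_xU_y=e(\tfrac12x\cdot\theta y)\,U_{x+y}.$$
An irreducible equivariant real spectral triple in the sense of [V] has the following properties.

* **(A1)** $D$ is self-adjoint with compact resolvent, and $[D,a]$ is bounded for $a\in\mathcal A$. The number $N(R)$ of eigenvalues of $D$ in $[-R,R]$ is $O(R^n)$. (The exponent $-n$ in [V, Axiom 4] is a misprint for $-1/n$.)
* **(A2)** $J$ is antiunitary, $J^2=\epsilon_J$ and $JD=\epsilon_DDJ$. For even $n$ there is a grading $\Gamma$ that commutes with $\mathcal A$, anticommutes with $D$, and satisfies $J\Gamma=\epsilon_\Gamma\Gamma J$. The signs are the usual ones for $n \bmod 8$.
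* **(A3)** Both $a$ and $[D,a]$ commute with $b^o=Jb^*J^{-1}$, for all $a,b\in\mathcal A$.
* **(A4)** All iterated commutators of $|D|$ with $a$ and with $[D,a]$ are bounded.
* **(A5)** The Hilbert space $H$ is the orthogonal sum of the joint eigenspaces $H_\mu$, $\mu\in\mathbb R^n$, of the generators $\delta_1,\dots,\delta_n$ of the torus action. These *weight spaces* reduce $D$ and $\Gamma$, and $U_xH_\mu=H_{\mu+x}$, $JH_\mu=H_{-\mu}$.
* **(A6)** Only scalars commute with both $\mathcal A$ and $D$.

The remaining axioms in [V] are orientability, finiteness and Poincaré duality. Theorems 1 and 2 do not assume them.

### The classical models

We use the following standard facts [GVF, Chapters 5 and 9]. Let $g$ be a positive definite quadratic form on $\mathbb R^n$. A *Clifford module* is a finite-dimensional Hilbert space $V$ with a linear map $\gamma$ from $\mathbb R^n$ to Hermitian operators on $V$ such that $\gamma(\xi)^2=g(\xi)$.

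Irreducible modules have dimension $2^{\lfloor n/2\rfloor}$. For even $n$ there is one, and it has two gradings $\pm\omega$. For odd $n$ there are two, $\pm\gamma$. In both cases we call the sign the *orientation*. An irreducible module has an antiunitary $\kappa$, unique up to a phase, with $\kappa\gamma(\xi)=-\epsilon_D\gamma(\xi)\kappa$. It satisfies $\kappa^2=\epsilon_J$ and, for even $n$, $\kappa\omega=\epsilon_\Gamma\omega\kappa$.

The spin structures of $\mathbb R^n/2\pi\mathbb Z^n$ are indexed by $\varepsilon\in\{0,\frac12\}^n$. Put $L=\varepsilon+\mathbb Z^n$. The spinor fields are spanned by the plane waves $|\mu,v\rangle=e^{i\mu\cdot s}v$, with $\mu\in L$ and $v$ in an irreducible module $V$. The flat Dirac operator, the charge conjugation and the translations are
$$D_0|\mu,v\rangle=|\mu,\gamma(\mu)v\rangle,\qquad J_0|\mu,v\rangle=|{-\mu},\kappa v\rangle,\qquad T_t|\mu,v\rangle=e(t\cdot\mu)|\mu,v\rangle .$$
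The formula for $D_0$ makes sense for any Clifford module. The *isospectral deformation* [CL] keeps these operators and replaces multiplication by $e^{ix\cdot s}$ with the following $U_x$:
$$H=\ell^2(L)\otimes V,\qquad U_x|\mu,v\rangle=e(\tfrac12x\cdot\theta\mu)\,|\mu+x,v\rangle,\qquad \delta_j|\mu,v\rangle=\mu_j|\mu,v\rangle. \tag{1}$$

### Results

**Theorem 1.** *Assume (A1)–(A6). There are $\varepsilon\in\{0,\frac12\}^n$, a positive definite form $g$ and a Clifford module $V$ such that, up to unitary equivalence, (1) holds and*
$$D=D_0+B,$$
*where $B$ is bounded and translation invariant. For even $n$, $\Gamma$ is a grading of $V$.*

So the triple is the isospectral deformation of $r\ge1$ copies of the spinors of one spin structure on one flat torus, with a bounded term added to the Dirac operator. We call $r=\dim V/2^{\lfloor n/2\rfloor}$ the *multiplicity*. The weights determine $\varepsilon$, so the $2^n$ cases are inequivalent as equivariant triples.

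**Theorem 2.** *The triples of multiplicity one are exactly those given by (1), with $V$ irreducible and*
$$D=D_0+C,\qquad J=J_0T_t,\qquad \Gamma=\pm\omega\quad(n\text{ even}).$$
*Here $T_t^2=1$, and $C$ is a Hermitian operator on $V$ with $\kappa C=\epsilon_DC\kappa$ and, for even $n$, $\omega C=-C\omega$. These triples satisfy all the axioms of* [V].

Call $\theta$ *nondegenerate* if $\theta x\notin\mathbb Z^n$ for all nonzero $x\in\mathbb Z^n$. For $n=2$ this means that $\theta_{12}$ is irrational.

**Theorem 3.** *Assume (A1)–(A6) and orientability. Assume Poincaré duality in Connes' sense* [C1], *so that the intersection form is invertible over $\mathbb Z$. If $\theta$ is nondegenerate, then $r=1$.*

### Comparison with the published statement

Theorem 2 with $t=0$ is the list in [V, Theorem C]. To get the formulas printed there, write $g(\xi)=\sum_j(\tau^j\cdot\xi)^2$ and $\gamma(\xi)=\sum_j(\tau^j\cdot\xi)A_j$. Our gauge is $\mathbf A=\theta/2$. The gauge $\mathbf A=\theta/2+\Sigma$, with $\Sigma$ symmetric, is obtained by conjugating with $e(\frac12\mu\cdot\Sigma\mu)$.

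Read literally, [V] asserts that always $t=0$ and $r=1$. **Both assertions are false as stated.**

* The sign $T_t$ is overlooked in [PS] and [V]. In general it cannot be removed by a unitary equivalence (Example 1).
* At the end of [V, §8], irreducibility of the triple is taken to imply irreducibility of the Clifford module. If "irreducible" is understood to include this, Theorem 2 is the whole classification. It does not follow from the axioms alone: Examples 2 and 3 show that Theorem 3 fails if the intersection form is merely nondegenerate, or if the condition on $\theta$ is dropped.

Section 2 contains the classification. Section 3 proves Theorem 3. Section 4 verifies the axioms for the listed triples and gives the examples.

## 2. The classification

### Step 1. The Hilbert space

The sum of the $H_\mu$ over a coset of $\mathbb Z^n$ reduces $\mathcal A$ and $D$. By (A6) the weights form a single coset $L$. Since $JH_\mu=H_{-\mu}$, we have $L=-L$. Thus $L=\varepsilon+\mathbb Z^n$ with $\varepsilon\in\{0,\frac12\}^n$. Setting
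$$V=H_\varepsilon,\qquad |\varepsilon+x,v\rangle=e(-\tfrac12x\cdot\theta\varepsilon)\,U_xv$$
gives (1).

The space $V$ is finite-dimensional. Indeed, the Leibniz rule gives $K>0$ with $\|[D,U_x]\|\le K|x|$ for all $x$. Let $F\subset V$ be spanned by finitely many eigenvectors of $D$. On the orthogonal sum of the spaces $U_xF$ with $|x|\le R$, the operator $D$ has norm at most $KR+\|D|_F\|$. Hence
$$\dim F\cdot\#\{x\in\mathbb Z^n:|x|\le R\}\le N\bigl(KR+\|D|_F\|\bigr).$$
Divide by $R^n$ and let $R\to\infty$. By (A1), $\dim F$ is bounded independently of $F$.

### Step 2. The operator $D$ is linear up to a bounded term

Write
$$D|\mu,v\rangle=|\mu,D(\mu)v\rangle,\qquad J|\mu,v\rangle=|{-\mu},j(\mu)v\rangle,$$
with $D(\mu)$ Hermitian and $j(\mu)$ antiunitary. Since $U_y^o=J^{-1}U_{-y}J$,
$$U_y^o|\mu,v\rangle=e(-\tfrac12y\cdot\theta\mu)\,|\mu+y,W(y)v\rangle,\qquad W(y)=j(\mu+y)^{-1}j(\mu). \tag{2}$$
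Without the factor $W(y)$, this operator commutes with every $U_x$. So the first condition in (A3) says that $W(y)$ is independent of $\mu$. Its formula then shows that $W$ is a unitary representation of $\mathbb Z^n$ on $V$. The second condition in (A3) says that
$$D(\mu+x+y)-D(\mu+y)=W(y)\bigl(D(\mu+x)-D(\mu)\bigr)W(y)^{-1}. \tag{3}$$
Neither condition involves $\theta$. Recursions of this kind are also the starting point of [PS] and [V].

Split $\operatorname{End}V$ into joint eigenspaces for conjugation by $W$, indexed by characters $\chi$ of $\mathbb Z^n$. Let $d_\chi(x)$ be the $\chi$-component of $D(\varepsilon+x)-D(\varepsilon)$. By (3),
$$d_\chi(x+y)=d_\chi(y)+\chi(y)d_\chi(x).$$
Thus $d_1$ is additive, and it extends to a linear map $\gamma:\mathbb R^n\to\operatorname{End}V$ whose values commute with $W$. Exchanging $x$ and $y$ gives
$$(\chi(y)-1)\,d_\chi(x)=(\chi(x)-1)\,d_\chi(y).$$
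So for $\chi\ne1$, $d_\chi(x)$ is $\chi(x)-1$ times a fixed matrix. Therefore
$$D(\mu)=\gamma(\mu)+B(\mu),\qquad B(\varepsilon+x)=\sum_\chi\chi(x)B_\chi\quad\text{(a finite sum)}. \tag{4}$$
In particular $B$ is bounded, and $\gamma(x)=\lim_{k\to\infty}D(\varepsilon+kx)/k$ is Hermitian.

### Step 3. The Clifford relations

Fix $x\in\mathbb Z^n$. Let $P$ be the projection onto the eigenspace of $|\gamma(x)|$ for an eigenvalue $\lambda$.

**Claim.** *$P$ commutes with $D(\mu)$ for every $\mu\in L$.*

*Proof.* Put $D_k=D(\mu+kx)$ for $k\ge1$. By (4), $|D_k|/k\to|\gamma(x)|$. Choose an open interval $I\ni\lambda$ whose closure contains no other eigenvalue of $|\gamma(x)|$. Let $P_k$ be the spectral projection of $|D_k|/k$ for $I$. Then $P_k$ commutes with $D_k$, and $P_k\to P$.

Regularity gives a rate of convergence. Let $v$ and $w$ be unit eigenvectors of $|D_k|$ and $|D_{k+1}|$, with eigenvalues $p$ and $q$. The matrix coefficient of the bounded operator $[|D|,[|D|,[|D|,U_x]]]$ between $|\mu+kx,v\rangle$ and $|\mu+(k+1)x,w\rangle$ has modulus
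$$|q-p|^3\,|\langle w,v\rangle| .$$
Suppose that $k$ is large and that exactly one of $p/k$ and $q/(k+1)$ lies in $I$. These two numbers are then close to different eigenvalues of $|\gamma(x)|$. So $|q-p|\ge ck$ for a fixed $c>0$, and $\langle w,v\rangle=O(k^{-3})$. Since $\dim V$ is finite,
$$P_{k+1}-P_k=P_{k+1}(1-P_k)-(1-P_{k+1})P_k=O(k^{-3}).$$
Summing from $k$ to infinity gives $P-P_k=O(k^{-2})$. Hence
$$[D_k,P]=[D_k,P-P_k]=O(k^{-1}).$$

On the other hand, $P$ commutes with $\gamma(x)$. By (4), for all $k\ge0$,
$$[D(\mu+kx),P]=[\gamma(\mu)+B(\mu+kx),P]=\sum_z z^kY_z,$$
a finite sum over distinct complex numbers $z$ of modulus one, with matrix coefficients $Y_z$. Each $Y_z$ is the Cesàro limit of $z^{-k}[D_k,P]$, so it is zero. Taking $k=0$ proves the claim. ∎

The projection $1\otimes P$ therefore commutes with $D$ and with $\mathcal A$. By (A6), $P=1$. So $\gamma(x)^2$ is a scalar for every $x\in\mathbb Z^n$. By polarization, $\gamma(\xi)^2=g(\xi)$ for a quadratic form $g\ge0$ on $\mathbb R^n$.

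Suppose $g(\xi)=0$ with $\xi\ne0$. Then $\gamma(\xi)=0$. By (4), $D(\mu)$ is bounded on the infinitely many $\mu\in L$ within distance $\sqrt n$ of the line $\mathbb R\xi$. This contradicts compactness of the resolvent, so $g$ is positive definite.

Finally, $\Gamma$ preserves weights and commutes with the $U_x$, so it is a constant matrix. It anticommutes with every $D(\mu)$, and hence with $\gamma$. This proves Theorem 1. ∎

The idea of combining regularity with a high-frequency limit of $|D|$ comes from Connes' work on reconstruction; see [C2, §5] and [GVF, Chapter 11]. What is added here is the rate $O(k^{-2})$. It makes $P$ commute with $D$ itself, so that (A6) applies.

### Step 4. The explicit list

Suppose that $V$ is irreducible. Since $W$ commutes with $\gamma$, Schur's lemma gives $W(y)=e(-t\cdot y)$ for some $t\in\mathbb R^n$. Conjugation by $W$ is then trivial, so $B$ in (4) is a constant matrix $C$.

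By (2), $j(\mu)=\kappa\circ e(t\cdot\mu)$ for a fixed antiunitary $\kappa$. The relation $JD=\epsilon_DDJ$ becomes
$$\kappa\,(\gamma(\mu)+C)=\epsilon_D\,(-\gamma(\mu)+C)\,\kappa\qquad(\mu\in L).$$
Comparing linear and constant terms gives $\kappa\gamma=-\epsilon_D\gamma\kappa$ and $\kappa C=\epsilon_DC\kappa$. So $\kappa$ is the charge conjugation, and $J=J_0T_t$. Since $J_0$ commutes with $T_t$, we get $J^2=\epsilon_JT_t^2$, and thus $T_t^2=1$.

For even $n$, the grading of $V$ is $\pm\omega$, and it anticommutes with $C=D-D_0$. So the triple is on the list of Theorem 2. ∎

## 3. Proof of Theorem 3

The operators $W(y)$, together with $\Gamma\omega$ for even $n$, are commuting unitaries that commute with $\gamma$. So $V$ is an orthogonal sum of $r$ irreducible Clifford modules, on each of which $W$ is a scalar character and, for even $n$, $\Gamma=\pm\omega$. We first show that all summands have the same orientation.

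Orientability provides a Hochschild $n$-cycle $c$ with coefficients in $\mathcal A\otimes\mathcal A^o$, where $\mathcal A$ acts on both sides of the first factor. It satisfies $\pi_D(c)=\Gamma$, where we put $\Gamma=1$ for odd $n$ and
$$\pi_D\bigl((a_0\otimes b^o)\otimes a_1\otimes\dots\otimes a_n\bigr)=a_0b^o[D,a_1]\cdots[D,a_n].$$

Fix a translation-invariant mean on $L$. For a bounded operator $T$, let $M(T)\in\operatorname{End}V$ be the mean of its diagonal blocks $T_{\mu\mu}$. The map $M$ is norm continuous and $M(U_xTU_x^*)=M(T)$. Hence $M(aT)=M(Ta)$ for $a\in\mathcal A$.

For derivations $\partial_1,\dots,\partial_n$ from $\mathcal A$ to the bounded operators, consider the cochain
$$M\bigl(a_0b^o\,\partial_1a_1\cdots\partial_na_n\bigr).$$
If $\partial_i=[B,\cdot\,]$, the Leibniz rule shows that it is, up to sign, the Hochschild coboundary of
$$M\bigl(a_0b^o\,\partial_1a_1\cdots\partial_{i-1}a_{i-1}\;B\;\partial_{i+1}a_i\cdots\partial_na_{n-1}\bigr).$$
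It then vanishes on $c$. Expanding $[D,\cdot\,]=[D_0,\cdot\,]+[B,\cdot\,]$ gives
$$\Gamma=M(\pi_D(c))=M(\pi_{D_0}(c)).$$

The operator $\pi_{D_0}(c)$ is a sum of terms $ab^o\gamma(\xi_1)\cdots\gamma(\xi_n)$. By (1) and (2), $U_xU_y^o$ has zero diagonal blocks unless $y=-x$, in which case they are $e(x\cdot\theta\mu)W(-x)$. For $x\ne0$ their mean is zero, because $\theta$ is nondegenerate. So $M(ab^o)$ is always a scalar, and $\Gamma$ is a linear combination of products $\gamma(\xi_1)\cdots\gamma(\xi_n)$.

For even $n$, this combination acts in the same way on all summands. For odd $n$, it changes sign with $\gamma$, so it cannot equal $1$ on modules of both orientations. In either case all summands have the same orientation.

The intersection form is an index pairing. It is unchanged when we deform $B$ to $0$ and then deform the characters $W$ in (2) to $1$. What remains is a direct sum of $r$ identical pieces, so all values of the form are divisible by $r$. A form that is invertible over $\mathbb Z$ on $K_*(\mathcal A)\cong\mathbb Z^{2^n}$ takes the value $1$. Hence $r=1$. ∎

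## 4. The converse and three examples

**The analytic axioms.** Assume (1), and let $D=D_0+B$ with $B$ bounded, self-adjoint and translation invariant. The eigenvalues of $D(\mu)$ lie within $\|B\|$ of $\pm g(\mu)^{1/2}$. Hence $\bigl\||D|-|D_0|\bigr\|\le\|B\|$, and (A1) holds.

If a bounded operator $T$ shifts weights by $x$, then so does $[|D|,T]$, with norm at most $(g(x)^{1/2}+2\|B\|)\|T\|$. Iterating and summing over $x$ gives (A4).

The smooth vectors are the rapidly decreasing sequences, which form a free $\mathcal A$-module. Ignoring the finite-dimensional kernels, $|D|^{-n}-|D_0|^{-n}$ is trace class. So the finiteness axiom holds for $D$ as it does for $D_0$. The bounded term $B$ does not affect the intersection form.

**The converse in Theorem 2.** For $C=0$ and $t=0$ we have the isospectral deformation of a classical spin geometry, which satisfies the axioms [CL, CDV]. Adding $C$ does not change $[D,a]$. The factor $T_t$ composes $b\mapsto b^o$ with a torus automorphism, which is homotopic to the identity. So (A3), orientability and Poincaré duality persist. The computations of Step 4 give (A2), and (A5) is clear.

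For (A6), suppose that $T$ commutes with $\mathcal A$ and $D$. Then it commutes with $\gamma(x)=[D,U_x]U_x^*$, hence with $\operatorname{End}V$, and hence with $D_0$. The operators $D_0\gamma(\xi)+\gamma(\xi)D_0$ span the $\delta_j$, so $T$ commutes with these as well. An operator commuting with $\operatorname{End}V$, the $\delta_j$ and the $U_x$ is a scalar. ∎

In the examples, $n=2$, $\varepsilon=0$ and $\gamma(\xi)=\xi_1\sigma_1+\xi_2\sigma_2$, where the $\sigma_j$ are the Pauli matrices. Then $\omega=\sigma_3$, and $\kappa$ anticommutes with all three $\sigma_j$.

**Example 1 (the sign, any $\theta$).** Take $D=D_0$ and $J=J_0T_t$ with $t=(\frac12,0)$. By Theorem 2 this satisfies all the axioms.

For $n=2$ the conditions on $C$ force $C=0$. So every triple on the list with $t=0$ has $\ker D=H_0$, which is zero if $\varepsilon\ne0$. By (2), such a triple satisfies
$$a^o\psi=a\psi\qquad\text{for all }a\in\mathcal A,\ \psi\in\ker D.$$
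This property is preserved by unitary equivalences, including those that implement an automorphism of $\mathcal A$. In our example it fails, since $U_{(1,0)}^o=-U_{(1,0)}$ on $\ker D\ne0$.

**Example 2 (multiplicity three, any $\theta$).** Let $X_1,X_2,X_3$ be the imaginary antisymmetric $3\times3$ matrices of spin one, with $[X_1,X_2]=iX_3$ and cyclically. They generate $M_3(\mathbb C)$. With $V=\mathbb C^2\otimes\mathbb C^3$, put
$$D=\sum_{j=1}^2\sigma_j\otimes(\delta_j+X_j),\qquad \Gamma=\sigma_3\otimes1,\qquad J=J_0\otimes\text{(complex conjugation)}.$$
This differs from three copies of the standard triple by a constant odd Hermitian matrix that commutes with $J$. The axioms therefore hold as above. The intersection form is three times the standard one, so it is nondegenerate but not invertible over $\mathbb Z$.

The triple is irreducible. An operator commuting with $\mathcal A$ and $D$ commutes with $\sigma_1$ and $\sigma_2$, and hence with $\frac12(\sigma_jD+D\sigma_j)=\delta_j+X_j$. Taking commutators, it commutes with $X_3$, then with $X_1$ and $X_2$, and then with the $\delta_j$. So it is a scalar.

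**Example 3 (multiplicity three, invertible form, $\theta=0$).** The coupling here imitates the finite geometries of [C1]. Put
$$w(\mu)=\operatorname{diag}\bigl((-1)^{\mu_1},1,(-1)^{\mu_2}\bigr),\qquad F=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad F_\mu=F-w(\mu)Fw(\mu).$$
On $V=\mathbb C^2\otimes\mathbb C^3$ let
$$D(\mu)=\gamma(\mu)\otimes1+\sigma_3\otimes F_\mu,\qquad \Gamma=\sigma_3\otimes\operatorname{diag}(1,-1,1),\qquad j(\mu)(u\otimes v)=\kappa u\otimes w(\mu)\bar v .$$
Then $W=1\otimes w$ and (3) holds, which gives (A3). The signs in (A2) follow from $w(\mu)F_\mu w(\mu)=-F_\mu$ and the fact that $F$ anticommutes with $\operatorname{diag}(1,-1,1)$.

For orientability put $u_1=U_{(2,0)}$ and $u_2=U_{(0,2)}$, so that $[D,u_j]=2\sigma_ju_j$. The cycle $u_1^*u_2^*\otimes(u_1\otimes u_2-u_2\otimes u_1)$ is represented by $8i\sigma_3\otimes1$. Multiply its coefficient by $U_y\otimes U_{-y}^o$ with $y=(1,1)$. The result is still a cycle, since $\theta=0$, and it is represented by $-8i\Gamma$.

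The three summands have orientations $+,-,+$. By the deformation at the end of Section 3, the intersection form equals the standard one, which is invertible.

Finally, an operator commuting with $\mathcal A$ and $D$ commutes with $\sigma_1$, $\sigma_2$ and $\frac12(\sigma_jD+D\sigma_j)=\delta_j$. It is therefore a constant matrix on $\mathbb C^3$ that commutes with $F_{(1,0)}$ and $F_{(0,1)}$. These two matrices generate $M_3(\mathbb C)$, so the triple is irreducible.
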